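\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{lettercorollary}[lettertheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\oH}{\overline{\mathbf{H}}}
\DeclareMathOperator{\rk}{rk}
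\DeclareMathOperator{\cl}{cl}

\title[The growth of valuative invariants]{The growth of valuative invariants\\ on minor-closed classes of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all minor-closed classes of matroids by the growth of their number of linearly independent valuative invariants. In terms of the number $n$ of elements, this growth is polynomial, stretched exponential, of the form $\exp(n/(\log\cdots\log n)^{\Theta(1)})$, or the same as for the class of all matroids. Explicit excluded minors decide which case occurs. As a consequence, a minor-closed class has a universal valuative invariant with polynomially many coefficients if and only if it omits a Schubert matroid, a direct sum of circuits, and a direct sum of cocircuits. On every such class a chain Tutte polynomial is universal.
\end{abstract}

\maketitle

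\section{Introduction}

\noindent A matroid invariant is \emph{valuative} if it respects all linear relations among indicator functions of base polytopes. The Tutte, Ehrhart, Kazhdan--Lusztig, Chow and spectrum polynomials are examples; see \cite{FS-large}. By a theorem of Derksen and Fink \cite{DF}, every valuative invariant is a linear function of Derksen's $\cG$-invariant \cite{Derksen}. This universality is expensive. On matroids with $n$ elements the $\cG$-invariant has $2^n$ independent coefficients, whereas each of the examples above has polynomially many.

Ferroni and Schr\"oter \cite{FS} asked on which classes of matroids the Tutte polynomial is already universal. Among the classes closed under minors and duality they found four maximal ones, and they posed the problem of proving counterparts for other invariants \cite[Problem~6.1]{FS}. Behind this problem lies a question that refers to no particular invariant: how much valuative information can a minor-closed class carry? For a class $\cC$, this is measured by
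\[ g_{\cC}(n) := \dim \operatorname{span}_{\mathbb{Q}} \{\cG(\M) : \M\in\cC,\ |E(\M)|\leq n\}. \]
It is the least number of coefficients that an invariant needs in order to be universal on the members of $\cC$ with at most $n$ elements.

We determine the growth type of $g_{\cC}$ for every minor-closed class, with no assumption on duality or representability. It is governed by how deeply direct sums can be nested inside connected members of $\cC$.

\begin{definition}
Let $k\geq2$. A matroid is \emph{$(0,k)$-rich} if it is nonempty and connected. It is \emph{$(q+1,k)$-rich} if it is connected and has a minor that is a direct sum of $k$ matroids, each of them $(q,k)$-rich.

The \emph{level} of a minor-closed class $\cC$ is the least $q\geq0$ such that, for some $k$, no direct sum of $k$ matroids that are $(q,k)$-rich belongs to $\cC$. The level is $\infty$ if there is no such $q$. We also set it to $\infty$ if $\cC$ contains all Schubert matroids.
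\end{definition}

We write $\log^{(i)}$ for the $i$-fold iterated logarithm. Our main result is as follows.

\begin{lettertheorem}\label{thm:main}
Let $\cC$ be a minor-closed class of matroids of level $q$. There are constants $c,\varepsilon>0$ such that the following holds for all large $n$.
\begin{enumerate}[\normalfont(a)]
\item If $q\leq1$, then $g_{\cC}(n)$ is bounded by a polynomial in $n$.
\item If $q=2$, then $c\sqrt{n}\leq \log g_{\cC}(n)\leq n^{1-\varepsilon}$.
\item If $3\leq q<\infty$, then
\[ \frac{c\,n}{\log^{(q-2)}n}\ \leq\ \log g_{\cC}(n)\ \leq\ \frac{n}{(\log^{(q-2)}n)^{\varepsilon}}. \]
\item If $q=\infty$, then $\cC$ contains all Schubert matroids or all fans, and $g_{\cC}(n)=2^{n+1}-1$.
\end{enumerate}
Moreover, every level occurs.
\end{lettertheorem}

The ranges for $q=1,2,\ldots,\infty$ are disjoint, so the growth of $g_{\cC}$ determines the level of an infinite class. The theorem also shows that there are infinitely many gaps. No minor-closed class has growth $n^{\log n}$ or $1.5^n$, for instance. If a single nonzero valuative invariant vanishes on a minor-closed class, then only $2^{o(n)}$ of them remain independent on it.

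The lowest gap answers the problem of Ferroni and Schr\"oter for the invariants of polynomial size taken together. Wakefield \cite{Wakefield} introduced the \emph{chain Tutte polynomials}
\[ T^h_{\M} := \sum_{S_1\subseteq\cdots\subseteq S_h\subseteq E}\ \prod_{i=1}^h (x_i-1)^{\rk(E)-\rk(S_i)}(y_i-1)^{|S_i|-\rk(S_i)} \]
and proved that they are valuative. The first one, $T^1$, is the Tutte polynomial. Below, circuits and cocircuits are regarded as the matroids $\U_{s-1,s}$ and $\U_{1,s}$.

\begin{lettertheorem}\label{thm:poly}
For a minor-closed class $\cC$ the following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item The function $g_{\cC}$ is bounded by a polynomial.
\item Some valuative invariant with polynomially many coefficients is universal within~$\cC$.
\item Some chain Tutte polynomial $T^h$ is universal within $\cC$.
\item The class $\cC$ omits a Schubert matroid, a direct sum of circuits, and a direct sum of cocircuits.
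\end{enumerate}
\end{lettertheorem}

Condition (iv) can be read off from the excluded minors of $\cC$. For a single excluded minor the outcome is particularly simple.

\begin{lettercorollary}\label{cor:single}
Let $\cC$ be the class of matroids with no minor isomorphic to $\N$. Then $g_{\cC}$ is subexponential if and only if $\N$ is a graphic Schubert matroid. It is polynomially bounded if and only if $\N$ is a direct sum of loops, coloops, and at most one copy of $\U_{1,2}$.
\end{lettercorollary}

Two of the four classes of \cite{FS} reappear here. Graphic Schubert matroids form one of them. Another, the class of elementary split matroids, is defined by excluding $\U_{0,1}\oplus\U_{1,2}\oplus\U_{1,1}$.

Our upper bounds rest on a structural result. A \emph{chain} in a matroid $\M$ on $E$ is a sequence $\varnothing=X_0\subseteq X_1\subseteq\cdots\subseteq X_m=E$, and its \emph{layers} are the minors $(\M|X_i)/X_{i-1}$. Valuative invariants detect layers, whereas the level is defined by direct sums. Schubert matroids are the only obstruction to passing from the former to the latter.

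\begin{lettertheorem}\label{thm:layers}
Let $\cC$ be a minor-closed class that omits some Schubert matroid, and let $\N$ be a matroid. Suppose that members of $\cC$ have chains in which arbitrarily many layers have an $\N$-minor. Then $\cC$ contains the direct sum of any number of copies of $\N$.
\end{lettertheorem}

For the lower bounds we use an invariant that is multiplicative under parallel connection, and that can nevertheless be computed from invariants vanishing on all disconnected matroids.

Let us indicate what we take from earlier work. Crapo and Schmitt \cite{CS} and Derksen \cite{Derksen} showed that Schubert matroids attain the maximal value of $g_{\cC}$. For fans this follows from known subdivisions of lattice path matroids \cite{CR,KMR}; compare \cite{FS-large}. The relation between valuative invariants and the free Lie algebra is due to Derksen and Fink \cite[Section~10]{DF}. The growth types in Theorem~\ref{thm:main} are those found by Petrogradsky \cite{Petrogradsky} for solvable Lie algebras, following Lichtman \cite{Lichtman}. Induced paths in fundamental graphs were used to find fan minors by Gollin, Hendrey, Mayhew and Oum \cite{GHMO}. Lemma~\ref{lem:half} uses the path argument of Gy\'arf\'as \cite{Gyarfas} and is close in spirit to results on shrub-depth \cite{KMOW,Mahlmann}.

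\section{Preliminaries}

\noindent We follow Oxley \cite{Oxley} for matroids and Reutenauer \cite{Reutenauer} for free Lie algebras. Vector spaces are over $\mathbb{Q}$. A valuative invariant $u$ is \emph{universal within $\cC$} if, on the members of $\cC$ of each given size and rank, $\cG$ is a linear function of $u$. This is the equality of ranks used in \cite[Section~3]{FS}.

\subsection{Valuative invariants and the free Lie algebra}

Let $\bA=\mathbb{Q}\langle x,y\rangle$ be the free associative algebra, and let $\bH$ be its graded dual. Both have the words in $x,y$ as a basis. An ordering $e_1,\ldots,e_n$ of a matroid $\M$ determines a word whose $i$-th letter is $y$ if $e_i\in\cl\{e_1,\ldots,e_{i-1}\}$, and $x$ otherwise. The invariant $\cG(\M)\in\bH$ is the sum of these $n!$ words. For $f\in\bA$ we write $\langle f,\M\rangle$ for $\langle f,\cG(\M)\rangle$. On matroids of a given size, these functions are exactly the rational valuative invariants \cite[Theorem~1.4]{DF}.

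Cutting an ordering into consecutive pieces gives
\begin{equation}\label{eq:product}
\langle f_1\cdots f_m,\M\rangle=\sum_{\varnothing=X_0\subseteq\cdots\subseteq X_m=E}\ \prod_{i=1}^m\langle f_i,(\M|X_i)/X_{i-1}\rangle .
\end{equation}
Hence, if $\cC$ is minor-closed, the elements of $\bA$ that vanish on $\cC$ form a graded two-sided ideal $I(\cC)$. The number $g_{\cC}(n)$ is the dimension of the part of $\bA/I(\cC)$ of degree at most $n$.

With the shuffle product and the deconcatenation coproduct, $\bH$ is a commutative graded Hopf algebra, and
\[ \cG(\M\oplus\N)=\cG(\M)\,\cG(\N),\qquad \Delta\cG(\M)=\sum_{X\subseteq E}\cG(\M|X)\otimes\cG(\M/X). \]
Let $\bH_+$ be the part of positive degree and put $\oH=\bH_+/\bH_+^2$. For nonempty $\M$ we denote the class of $\cG(\M)$ in $\oH$ by $[\M]$. It is zero if $\M$ is disconnected. We use three standard facts.
\begin{itemize}
\item The algebra $\bH$ is a polynomial ring, so $\bH_+^j/\bH_+^{j+1}\cong\operatorname{Sym}^j\oH$.
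\item The graded dual of $\oH$ is the free Lie algebra $\bL\subseteq\bA$ on $x,y$. In particular, elements of $\bL$ vanish on disconnected matroids.
\item The antipode $S$ of $\bH$ acts as $-1$ on $\oH$.
\end{itemize}
Matroid duality reverses words and exchanges $x$ with $y$, so it induces an algebra automorphism of $\bH$.

\subsection{Fundamental graphs}

Fix a basis $B$ of $\M$. We call the elements of $B$ \emph{rows} and the other elements \emph{columns}. In the \emph{fundamental graph}, a row $a$ is adjacent to a column $b$ if $B-a+b$ is a basis. For $Z\subseteq E$, let $\M[Z]$ be obtained by contracting the rows and deleting the columns outside $Z$. We say that $B$ \emph{displays} this minor. The following facts are standard.
\begin{enumerate}[(F1)]
\item The fundamental graph of $\M[Z]$ for the basis $B\cap Z$ is the subgraph induced on~$Z$. Every basis of a minor of $\M$ extends to a basis of $\M$ that displays the minor.
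\item The components of $\M$ are the components of its fundamental graph.
\item A leaf is in series with its neighbour if it is a row, and parallel to it if it is a column. Thus a forest with a bipartition into rows and columns is the fundamental graph of a unique matroid, and this matroid is graphic.
\end{enumerate}

For a set $R$ of rows and a set $W$ of columns, let $\rho(R,W)$ be the rank of $W$ in $\M/(B\smallsetminus R)$. This number behaves like the rank of a submatrix \cite{Schrijver}.
\begin{enumerate}[(F1)]\setcounter{enumi}{3}
\item The function $\rho$ is monotone and subadditive in each argument. The value $\rho(R,W)$ is the same in $\M[Z]$ whenever $Z\supseteq R\cup W$. If $\rho(R,W)\geq s$, then $\rho(R',W')=s$ for some $s$-element subsets $R'\subseteq R$ and $W'\subseteq W$.
\end{enumerate}
These properties are clear in the second argument. They follow in the first because $\rho_{\M}(R,W)=\rho_{\M^*}(W,R)$.

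\subsection{Schubert matroids and fans}\label{sec:schubert}

A matroid is \emph{Schubert} if its cyclic flats form a chain. Equivalently, there is a map $\gamma:E\to\{0,\ldots,r\}$ such that a set is independent exactly when, for every $i$, it has at most $i$ elements $e$ with $\gamma(e)\leq i$. Schubert matroids form a minor-closed class, and their $\cG$-invariants span $\bH$ \cite{Derksen,DF}.

A \emph{fan} is the cycle matroid of a path together with a vertex joined to all vertices of the path. Its fundamental graph for the basis of spokes is a path. Call a matroid \emph{$t$-short} if none of its fundamental graphs has an induced path on $t$ vertices. This property passes to minors and duals. By (F1) and (F3), a minor-closed class omits a fan if and only if all its members are $t$-short for some $t$. Deleting an edge of the path splits a fan into two fans, so minors of fans are closed under direct sums.

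\begin{lemma}\label{lem:fans}
The $\cG$-invariants of the minors of fans span $\bH$.
\end{lemma}

\begin{proof}
Schubert matroids are lattice path matroids. The polytope of a connected lattice path matroid with at least two elements has a subdivision whose maximal cells are polytopes of snakes \cite{CR}. By \cite[Theorem~3.2]{KMR}, a snake is the cycle matroid of a path together with a vertex joined to the path by bundles of parallel edges, so it is a minor of a fan. Faces of a matroid polytope correspond to direct sums of minors. By valuativity, the span in question contains the $\cG$-invariant of every Schubert matroid.
\end{proof}

\section{A reformulation of richness}

\noindent In this section we translate richness into a property of graphs and prove three lemmas about it. Subgraphs are always induced, and we identify them with their vertex sets. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them.

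Call a graph \emph{$(0,k)$-rich} if it is nonempty and connected. Call it \emph{$(q+1,k)$-rich} if it is connected and contains $k$ pairwise anticomplete $(q,k)$-rich subgraphs. By (F1), (F2) and induction, a matroid is $(q,k)$-rich if and only if one of its fundamental graphs is. Richness persists when $q$ or $k$ is lowered.

A long enough path is $(q,k)$-rich. Therefore every class of finite level omits a fan. For the rest of this section, \emph{all graphs are bipartite and have no induced path on $t$ vertices}.

\begin{lemma}\label{lem:size}
Every $(q,k)$-rich graph has a $(q,k)$-rich subgraph whose size is bounded in terms of $q$, $k$ and $t$.
\end{lemma}

\begin{proof}
For $q=0$ take one vertex. Otherwise, shrink the $k$ anticomplete subgraphs by induction, and join them by $k-1$ shortest paths. Each of these paths has fewer than $t$ vertices.
\end{proof}

\begin{lemma}\label{lem:star}
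Let $j\geq2$, and let $\mathcal{F}$ be a family of at least $(8j)^t$ pairwise anticomplete nonempty connected sets in a connected graph. Then there are a vertex $e$ and $j$ pairwise anticomplete connected sets, each of which contains a member of $\mathcal{F}$ and a neighbour of $e$, but not $e$.
\end{lemma}

\begin{proof}
Fix a vertex $r$. If some vertex has neighbours in $j$ members of $\mathcal{F}$, then it lies in no member and we are done. Suppose this is not the case.

Discard the at most $j$ members that contain $r$ or a neighbour of $r$. Each remaining member $F$ has a neighbour $v_F$ that is closer to $r$ than $F$ is, and $v_F$ lies in no member. Keep at least half of the members, so that all $v_F$ lie on one side of the bipartition. Say that $F$ and $F'$ conflict if $v_F$ has a neighbour in $F'$ or vice versa. The conflict graph has average degree at most $2j-4$, so it has an independent set containing a fraction $1/(2j)$ of its vertices. The corresponding sets $F\cup\{v_F\}$ are connected and pairwise anticomplete, and there are at least $|\mathcal{F}|/(8j)$ of them.

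Repeat the argument with the new family. Each round lowers all distances to $r$ by one, and these distances are initially at most $t-2$. Hence the first case occurs before the family is exhausted.
\end{proof}

The \emph{half graph} of order $m$ has vertices $a_1,\ldots,a_m,b_1,\ldots,b_m$ and edges $a_ib_j$ for $i\leq j$. It has an automorphism exchanging its two sides.

\begin{lemma}\label{lem:half}
A hereditary class that contains $(q,2)$-rich graphs for all $q$ contains all half graphs.
\end{lemma}

\begin{proof}
In this proof, $q$-rich means $(q,2)$-rich. An \emph{$(s,q)$-kite} consists of an induced path $v_1\cdots v_s$ and a $q$-rich subgraph $D$ disjoint from it, such that $v_s$ has a neighbour in $D$ and $v_1,\ldots,v_{s-1}$ have none. Removing initial vertices of the path gives kites with smaller $s$. Every $(q+1)$-rich graph contains a $(1,q)$-kite.

Thus every class as in the statement has a largest $s$, with $1\leq s<t$, for which it contains $(s,q)$-kites for all $q$. Pass to a hereditary subclass that still satisfies the hypothesis and has the least possible $s$. It has two properties.
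\begin{enumerate}[(1)]
\item For some $q_0$, no member contains an $(s+1,q_0)$-kite.
\item For each $q$, every sufficiently rich member contains an $(s,q)$-kite. Otherwise the members without such a kite would form a subclass with a smaller $s$.
\end{enumerate}

In any $(s,q)$-kite, $v_s$ has a neighbour in every $q_0$-rich subgraph $D'\subseteq D$. If it did not, we could prolong $v_1\cdots v_s$ along a shortest path from $v_s$ to $D'$ in $D\cup\{v_s\}$, stopping just before $D'$. This would contradict (1).

Let $c$ be the bound of Lemma~\ref{lem:size} for $q_0$-rich graphs. We claim that, for every $m$, each sufficiently rich member contains vertices $u_1,\ldots,u_m$ and $q_0$-rich subgraphs $D_1,\ldots,D_m$ of size at most $c$, such that $u_i$ has a neighbour in $D_j$ if $i<j$ and has none if $i>j$. Indeed, by (2) there is an $(s,q)$-kite with $q$ large. Its subgraph $D$ contains two anticomplete $(q-1)$-rich subgraphs. Put $u_1=v_s$, choose $D_1$ in the first of these subgraphs, and choose the remaining data in the second by induction on $m$.

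Label the vertices of each $D_j$ by numbers up to $c$, and colour each pair $i<j$ by the label of a neighbour of $u_i$ in $D_j$. Since $c$ does not depend on $m$, Ramsey's theorem gives arbitrarily long subsequences with vertices $w_j\in D_j$ such that, for $i\neq j$, the vertices $u_i$ and $w_j$ are adjacent exactly when $i<j$. After renumbering, the vertices $a_i=u_{2i-1}$ and $b_j=w_{2j}$ induce a half graph.
\end{proof}

\section{From layers to direct sums}

\noindent In this section we prove Theorem~\ref{thm:layers} and describe the classes of infinite level. Both results come from one dichotomy for homogeneous chains.

\subsection{Towers}

Fix a finite set $F$ and a subset $I\subseteq F$. A \emph{system} of length $m$ is a matroid on $[m]\times F$ with basis $B=[m]\times I$, such that $[i]\times I$ spans $[i]\times F$ for every $i$. We call the sets $\{i\}\times F$ \emph{blocks}. The condition says that no row is adjacent to a column in an earlier block. For $J\subseteq[m]$, the minor $\M[J\times F]$ becomes a system when its blocks are renumbered in order. We call it a \emph{subsystem}.

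A \emph{tower} is a sequence $\M_1,\M_2,\ldots$ of systems of lengths $1,2,\ldots$ such that every subsystem of length $s$ of every $\M_m$ equals $\M_s$.

\begin{lemma}\label{lem:tower}
A set of systems of unbounded length that is closed under taking subsystems contains a tower.
\end{lemma}

\begin{proof}
There are finitely many systems of each length. By Ramsey's theorem for hypergraphs, the set contains systems of every length in which any two subsystems of equal length coincide. These form an infinite, finitely branching tree under the subsystem relation. Now apply K\H{o}nig's lemma.
\end{proof}

A set $R$ of rows \emph{precedes} a set $W$ of columns if every block meeting $R$ comes before every block meeting $W$. The \emph{width} of a tower is the supremum of $\rho(R,W)$ over all such pairs in all the $\M_m$.

\begin{lemma}\label{lem:infinite}
If a tower has infinite width, then every Schubert matroid is a minor of some~$\M_m$.
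\end{lemma}

\begin{proof}
By subadditivity there are $a\in I$ and $b\in F\smallsetminus I$ such that $\rho(R,W)$ remains unbounded, for $R$ preceding $W$, when we use only rows $(i,a)$ and columns $(j,b)$. We use only these from now on. By (F4) and the homogeneity of the tower, $\rho(R,W)=s$ whenever $R$ precedes $W$ and $|R|=|W|=s$.

Fix $r$ and $n$. In a long system of the tower choose rows $a_1,\ldots,a_r$ and sets of columns $C_0,\ldots,C_r$, each of size $n+r$. Choose them in distinct blocks, in the order $C_0,a_1,C_1,\ldots,a_r,C_r$. Let $\M'$ be the minor displayed on these elements. In $\M'$ the set $C_i$ lies in $\cl\{a_1,\ldots,a_i\}$. By the first paragraph, any $i$ elements of $C_i$ form a basis of this flat.

Call the last $r$ elements of each $C_i$ reserved. Let $W$ be a circuit of $\M'$ that consists of unreserved columns, and let $w\in C_i$ be its last element. By homogeneity, $W-w+w'$ is a circuit for every reserved $w'\in C_i$. Hence $W-w$ spans $a_1,\ldots,a_i$, and so $|W|\geq i+1$. Conversely, any $i+1$ elements of $C_0\cup\cdots\cup C_i$ are dependent.

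Thus a set of unreserved columns is independent exactly when it has at most $i$ elements in $C_0\cup\cdots\cup C_i$ for every $i$. By the description in Section~\ref{sec:schubert}, every Schubert matroid is a restriction of $\M'$ for suitable $r$ and $n$.
\end{proof}

\begin{lemma}\label{lem:finite}
Suppose that a tower has finite width, and let $k\geq2$.
\begin{enumerate}[\normalfont(i)]
\item The direct sum of $k$ copies of $\M_1$ is a minor of some $\M_m$.
\item Suppose also that $F=\{a,b\}$, that $I=\{a\}$, and that $(i,a)$ is adjacent to $(j,b)$ whenever $i\leq j$. Then some $\M_m$ is not $k$-short.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell$ be the width. By (F4), some $\M_p$ has a set of $\ell$ rows preceding a set of $\ell$ columns on which $\rho$ equals $\ell$. Take a long system of the tower and divide its blocks into consecutive groups $Z_1,P_1,Z_2,\ldots,P_{k-1},Z_k$. Here each $Z_i$ is a single block and each $P_i$ consists of $p$ blocks. Let $(R_i,W_i)$ be the copy in $P_i$ of the pair above. Let $\M'$ be the minor displayed on the union of all the sets $Z_i$, $R_i$ and $W_i$.

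Fix $i$. Let $U$ and $V$ be the sets of elements of $\M'$ before and after $P_i$, and put $\M''=\M'/W_i\smallsetminus R_i$. We claim that
\begin{equation}\label{eq:split}
\M''=\M'[U]\oplus\M'[V].
\end{equation}
In $\M'$ the set $B\cap U$ spans $U$, and $(B\cap U)\cup R_i$ spans $W_i$. Since $\rho(R_i,W_i)=\ell$, the set $W_i$ is independent in $\M'/U$ and spans $R_i$ there. It follows that $\M''|U=\M'[U]$ and $\M''/U=\M'[V]$. Moreover, $(B\cap U)\cup R_i$ precedes $W_i\cup(V\smallsetminus B)$, so
\[ \rk_{\M''}(V)=|B\cap V|+\rho\bigl((B\cap U)\cup R_i,\ W_i\cup(V\smallsetminus B)\bigr)-\ell\ \leq\ |B\cap V|=\rk(\M''/U). \]
Hence $U$ and $V$ are skew in $\M''$, which proves \eqref{eq:split}. The matroid $\M'[V]$ has the same form as $\M'$. Repeating the argument yields the minor $\M'[Z_1]\oplus\cdots\oplus\M'[Z_k]$ and proves (i).

In the situation of (ii), the matroid $\M'$ is connected by (F2). Replace $R_i$ by $W_i$ in its basis, for all $i$. The resulting set has the same size and successively spans $R_1,R_2,\ldots$, so it is again a basis. By \eqref{eq:split} and (F1), each set $R_i\cup W_i$ separates $Z_1$ from $Z_k$ in the new fundamental graph. A shortest path from $Z_1$ to $Z_k$ meets all these $k-1$ disjoint sets. It is therefore an induced path with more than $k$ vertices.
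\end{proof}

\subsection{Two consequences}

\begin{proof}[Proof of Theorem~\ref{thm:layers}]
Let $F$ be the ground set of $\N$ and let $I$ be a basis of $\N$. Take a chain in $\M\in\cC$ in which $m$ layers have an $\N$-minor. In each of these layers choose a basis that extends the copy of $I$ and displays the copy of $\N$. Choose any basis in each other layer.

The union of these bases is a basis of $\M$. The minor that it displays on the $m$ copies of $F$ is a system in $\cC$ whose subsystems of length one all equal $\N$. By Lemma~\ref{lem:tower}, the class $\cC$ contains a tower with $\M_1=\N$. Its width is finite by Lemma~\ref{lem:infinite}, so Lemma~\ref{lem:finite}(i) applies.
\end{proof}

\begin{proposition}\label{prop:infinite}
A minor-closed class has infinite level if and only if it contains all Schubert matroids or all fans.
\end{proposition}

\begin{proof}
We have seen that a class of finite level omits a fan, and it omits a Schubert matroid by definition. Conversely, suppose that $\cC$ has infinite level, omits a Schubert matroid, and consists of $t$-short matroids. Its fundamental graphs then satisfy the hypothesis of Lemma~\ref{lem:half}, so they include all half graphs. By symmetry we may assume that the $a_i$ are the rows.

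The corresponding matroids are systems with blocks $\{a_i,b_i\}$. Lemma~\ref{lem:tower} gives a tower of such systems in $\cC$. Its width cannot be infinite by Lemma~\ref{lem:infinite}, and it cannot be finite by Lemma~\ref{lem:finite}(ii). This is a contradiction.
\end{proof}

\section{Bounds for classes of finite level}

\subsection{Upper bounds}

The next proposition shows that, up to a nilpotent ideal, $\bA/I(\cC)$ is controlled by a class of lower level.

\begin{proposition}\label{prop:nilpotent}
Let $\cC$ have level $q$, where $1\leq q<\infty$. There is a minor-closed class $\cD$ of level at most $q-1$ with the following property. If $J$ is the ideal of $\bA$ generated by the Lie ideal $K=\bL\cap I(\cD)$, then $J^\nu\subseteq I(\cC)$ for some $\nu$.
\end{proposition}

\begin{proof}
Choose $k$ such that $\cC$ contains no direct sum of $k$ matroids that are $(q,k)$-rich. Let $\cD$ consist of the minors of those connected members of $\cC$ that are not $(q,k)$-rich. It contains no direct sum of $k$ matroids that are $(q-1,k)$-rich, so its level is at most $q-1$. If an element of $K$ is nonzero on a member of $\cC$, then this member is connected and not in $\cD$. Hence it is $(q,k)$-rich.

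The ideal $J^\nu$ is spanned by the products $f_0p_1f_1\cdots p_\nu f_\nu$ with $f_i\in\bA$ and $p_i\in K$. Suppose that such a product is nonzero on some $\M\in\cC$. By \eqref{eq:product}, the matroid $\M$ has a chain with $\nu$ layers that are $(q,k)$-rich. By Lemma~\ref{lem:size}, each of them has a minor from a fixed finite list of $(q,k)$-rich matroids. If this happened for every $\nu$, then Theorem~\ref{thm:layers} would apply to one matroid on the list, contrary to the choice of $k$.
\end{proof}

Keep this notation. The quotient $\bA/J$ is the enveloping algebra of $\bL/K$. Let $Y$ be a graded complement of $J$ in $\bA$, let $\pi:\bA\to Y$ be the projection, and let $V\subseteq J$ be spanned by the elements $fz-\pi(fz)$ with $f\in Y$ and $z\in\{x,y\}$. The space $Y+V\bA$ contains $1$ and is stable under right multiplication by $x$ and $y$. So it equals $\bA$, and iterating gives
\begin{equation}\label{eq:span}
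\bA=Y+VY+\cdots+V^{\nu-1}Y+I(\cC).
\end{equation}

\begin{proposition}\label{prop:upper}
The upper bounds in Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
We use induction on $q$. A class of level $0$ has members of bounded size, so let $q\geq1$. Let $b(n)$ and $\lambda(n)$ be the dimensions of the parts of degree at most $n$ of $Y$ and of $\bL/K$. Then $\lambda(n)\leq g_{\cD}(n)$, and \eqref{eq:span} gives $g_{\cC}(n)\leq(2b(n))^{\nu}$. It suffices to bound $b(n)$.

By the Poincar\'e--Birkhoff--Witt theorem, $b(n)$ counts the commutative monomials of degree at most $n$ in a homogeneous basis of $\bL/K$. Fix $1\leq m\leq n$, and let $\eta(m)\geq0$ be such that $\lambda(d)\leq\exp(\eta(m)d)$ for all $d>m$. The factors of degree at most $m$ can be chosen in at most $(n+1)^{\lambda(m)}$ ways. There are at most $n/m$ other factors. Their degrees can be chosen in at most $\sum_{i\leq n/m}\binom{n}{i}\leq(3m)^{n/m}$ ways, and then the factors themselves in at most $\exp(\eta(m)n)$ ways. Thus
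\begin{equation}\label{eq:count}
\log b(n)\leq\lambda(m)\log(n+1)+n\,\frac{\log(3m)}{m}+n\,\eta(m).
\end{equation}

If $q=1$, then $\bL/K$ is finite-dimensional and $b(n)$ is polynomially bounded.

If $q=2$, then $\lambda(m)\leq m^{d}$ for some $d\geq1$ and all large $m$, so we may take $\eta(m)=d(\log m)/m$. With $m=\lfloor n^{1/(2d)}\rfloor$, the right side of \eqref{eq:count} is $O(n^{1-\varepsilon})$ for some $\varepsilon>0$.

If $q\geq3$, then by induction we may take $\eta(m)=(\log^{(q-3)}m)^{-\varepsilon}$ with $0<\varepsilon<1$, where $\log^{(0)}m=m$. Choose $m=\lfloor\frac12\log_2n\rfloor$. Since $\lambda(m)\leq2^{m+1}\leq2\sqrt n$, the right side of \eqref{eq:count} is $O(n/(\log^{(q-2)}n)^{\varepsilon})$.

In the last two cases, constant factors are absorbed by lowering $\varepsilon$.
\end{proof}

At the lowest levels we can name a spanning set. A \emph{run} of a word is a maximal segment of equal letters.

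\begin{proposition}\label{prop:chain}
If $\cC$ has level at most $1$, then $\bA/I(\cC)$ is spanned by words with a bounded number of runs. Consequently, some $T^h$ is universal within $\cC$.
\end{proposition}

\begin{proof}
The first claim is trivial for level $0$. For level $1$, the Lie algebra $\mathfrak{n}=(\bL/K)\otimes\mathbb{C}$ is finite-dimensional and positively graded, hence nilpotent. The unipotent group $\exp\mathfrak{n}$ is generated by $\exp(\mathbb{C}x)$ and $\exp(\mathbb{C}y)$. A group generated by finitely many closed connected subgroups is a product of finitely many copies of them \cite[Proposition~2.2]{Borel}. So $\exp\mathfrak{n}=(\exp(\mathbb{C}x)\exp(\mathbb{C}y))^d$ for some $d$.

Consider a linear form on one homogeneous component of $\bA/J$ that kills all words $x^{a_1}y^{b_1}\cdots x^{a_d}y^{b_d}$. Extend it by zero to the completed enveloping algebra of $\mathfrak{n}$. It vanishes on $\exp\mathfrak{n}$, and hence on all powers of elements of $\mathfrak{n}$. These powers span the enveloping algebra, so the form is zero.

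We may therefore choose $Y$ to be spanned by words with at most $2d$ runs. By \eqref{eq:span}, the words with at most $\nu(2d+1)$ runs span $\bA/I(\cC)$.

Finally, let $w$ be a word with at most $h+1$ runs, and fix the size and rank of $\M$. By \eqref{eq:product}, $\langle w,\M\rangle$ is a constant times the number of sequences $S_1\subseteq\cdots\subseteq S_h$ with prescribed sizes and ranks. This number is a linear function of $T^h_{\M}$.
\end{proof}

\subsection{Lower bounds}

Independent classes in $\oH$ produce many independent direct sums, by the following observation.

\begin{lemma}\label{lem:monomials}
Let $\Omega_1,\ldots,\Omega_j$ be subsets of $\bH_+$, each of whose images in $\oH$ spans a space of dimension at least $d$. Then the products $h_1\cdots h_j$ with $h_i\in\Omega_i$ span a space of dimension at least $(d/j)^j$.
\end{lemma}

\begin{proof}
Pass to $\operatorname{Sym}^j\oH$ and fix a monomial order. The span of each $\Omega_i$ has at least $d$ distinct leading variables. So the span of the products has at least $d^j/j!$ distinct leading monomials.
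\end{proof}

Direct sums vanish in $\oH$, so this lemma cannot be iterated as it stands. We replace them by parallel connections. Let $e$ be an element of a matroid $\sP$ that is neither a loop nor a coloop, and define
\[ \psi(\sP):=\sum_{\substack{X\subseteq E(\sP)-e\\ e\notin\cl(X)}}\cG\bigl((\sP/e)|X\bigr)\cdot S\bigl(\cG(\sP/e/X)\bigr)\ \in\ \bH_+ . \]
Let $\sP_s$ be obtained from $\sP$ by replacing $e$ with $s$ parallel copies.

\begin{lemma}\label{lem:psi}
The invariant $\psi$ has the following properties.
\begin{enumerate}[\normalfont(i)]
\item It is multiplicative under parallel connection at $e$.
\item The image of $\psi(\sP)$ in $\oH$ is $-[\sP/e]$.
\item There are linear maps $\Theta_s:\oH\to\bH$, independent of $\sP$, with the following property. If $\sP$ has $n_0+1$ elements, then $\psi(\sP)$ is a linear combination of the $\Theta_s[\sP_s]$ with $n_0<s\leq2n_0+1$.
\end{enumerate}
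\end{lemma}

\begin{proof}
(i) Contracting $e$ turns a parallel connection into the direct sum of the contracted parts. A set spans $e$ if and only if its intersection with one of the parts does. Since $\bH$ is commutative, $S$ is multiplicative, and so the sum factors.

(ii) The term $X=\varnothing$ is $S(\cG(\sP/e))$. The term $X=E(\sP)-e$ does not occur, because $e$ is not a coloop. All other terms lie in $\bH_+^2$.

(iii) Define $u_s\in\bL$ by $u_1=x$ and $u_{s+1}=[u_s,y]$. This element can be nonzero only on a connected matroid of rank one with $s$ elements, and $\langle u_s,\U_{1,s}\rangle=s!$. In Sweedler's notation, put
\[ \Theta_s(h)=\frac{1}{s!}\sum\langle u_s,h_{(2)}\rangle\,h_{(1)}\,S(h_{(3)}). \]
Let $\epsilon$ be the counit. We have $\langle u_s,hh'\rangle=\langle u_s,h\rangle\epsilon(h')+\epsilon(h)\langle u_s,h'\rangle$ and $\sum h_{(1)}S(h_{(2)})=\epsilon(h)$. These give $\Theta_s(hh')=\Theta_s(h)\epsilon(h')+\epsilon(h)\Theta_s(h')$. Hence $\Theta_s$ kills $\bH_+^2$ and is defined on $\oH$. Explicitly,
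\[ \Theta_s[\sP_s]=\sum\cG(\sP_s|X)\cdot S\bigl(\cG(\sP_s/(X\cup Z))\bigr), \]
where the sum runs over disjoint sets $X$ and $Z$ with $(\sP_s/X)|Z\cong\U_{1,s}$.

Suppose that $s>n_0$. Then $Z$ contains a copy of $e$. Therefore $X\subseteq E(\sP)-e$ and $e\notin\cl(X)$, and so $\sP_s|X=(\sP/e)|X$. Let $p(X)$ be the number of other elements parallel to $e$ in $\sP/X$. The set $Z$ is an arbitrary $s$-subset of a parallel class of size $s+p(X)$, and in every case $\sP_s/(X\cup Z)\cong\sP/e/X$. Consequently $\Theta_s[\sP_s]$ is the sum that defines $\psi(\sP)$, with the term $X$ weighted by $\binom{s+p(X)}{p(X)}$.

This weight is a polynomial in $s$ of degree at most $n_0$, and its value at $s=0$ is $1$. Interpolation from the $n_0+1$ given values of $s$ proves (iii).
\end{proof}

For a matroid $\M$, let $\ell_{\M}(n)$ be the dimension of the span of the classes $[\N]\in\oH$, where $\N$ runs over the minors of $\M$ with at least $2$ and at most $n$ elements. Note that $\ell_{\M^*}=\ell_{\M}$. The next lemma shows that little is lost by keeping a basepoint attached.

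\begin{lemma}\label{lem:petal}
Let $\M$ be connected, with at least two elements, and let $e\in E(\M)$. Let $W\subseteq\oH$ be spanned by the classes $[\sP/e]$, where $\sP$ runs over the connected minors of $\M$ that contain $e$ and have between $2$ and $m+2$ elements. Then $\dim W\geq\ell_{\M/e}(m)/3$.
\end{lemma}

\begin{proof}
Let $\partial_x$ and $\partial_y$ be the endomorphisms of $\oH$ dual to the maps $u\mapsto[x,u]$ and $u\mapsto[u,y]$ on $\bL$. If $\sR$ is nonempty and has no loops or coloops, then \eqref{eq:product} gives
\begin{equation}\label{eq:partial}
\partial_x[\sR]=\sum_{f\in E(\sR)}[\sR/f],\qquad\partial_y[\sR]=\sum_{f\in E(\sR)}[\sR\smallsetminus f].
\end{equation}
It suffices to show that $[\N]\in W+\partial_xW+\partial_yW$ for each connected minor $\N$ of $\M/e$ with between $2$ and $m$ elements.

Choose a basis of $\M$ that contains $e$ and displays $\N$. Take a shortest path from $e$ to $E(\N)$ in the fundamental graph, and let $\sP$ be the minor displayed on the union of this path and $E(\N)$. If $e$ has a neighbour in $E(\N)$, then $\sP$ is connected and $\sP/e=\N$, so $[\N]\in W$.

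Otherwise $e$ is a leaf in the fundamental graph of $\sP$, with a neighbour $g\notin E(\N)$. Then $\sP/e$ is connected, it has $\N$ as a minor, and $\sP$ is its series extension at $g$. Series extension at $g$ commutes with removing other elements. So $W$ contains the class of every connected minor of $\sP/e$ that contains $g$ and has between $2$ and $m+1$ elements.

We now use a theorem of Brylawski and Seymour \cite[Section~4.3]{Oxley}. If $\N$ is a connected minor of a connected matroid, then any element outside $\N$ can be either deleted or contracted so as to keep both connectivity and the minor $\N$. Hence $\sP/e$ has a connected minor $\sR$ on $E(\N)\cup\{g\}$ with $\N=\sR/g$ or $\N=\sR\smallsetminus g$. We have $[\sR]\in W$. In \eqref{eq:partial}, each term with $f\neq g$ is zero or lies in $W$. Solving for the term with $f=g$ completes the proof.
\end{proof}

We next fix the numerical parameters. Put
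\[ \Lambda_1(n)=n-1,\qquad\Lambda_2(n)=\exp(c_2\sqrt n),\qquad\Lambda_q(n)=\exp\bigl(c_q\,n/\log^{(q-2)}n\bigr)\quad(q\geq3). \]
The constants $c_q>0$ can be chosen successively so that, for each $q\geq1$ and all large $n$, there are integers $j$ and $m$, both tending to infinity with $n$, that satisfy
\begin{equation}\label{eq:parameters}
3j(m+1)+1\leq n\qquad\text{and}\qquad\frac1n\left(\frac{\Lambda_q(m)}{3j}\right)^{j}\geq\Lambda_{q+1}(n).
\end{equation}
For $q=1$, take $j=\lfloor\sqrt n/5\rfloor$ and $m=6j+1$. The left side of the second inequality is then $2^j/n$. For $q\geq2$, take $m=\lceil(2c_q^{-1}\log n)^2\rceil$ and $j=\lfloor n/(4m)\rfloor$. Then $\Lambda_q(m)\geq n^2\geq(3j)^2$, so the left side is at least $\Lambda_q(m)^{j/2}/n$. The logarithm of this quantity has order $n/\log^{(q-1)}n$, as required.

\begin{proposition}\label{prop:lower}
For every $q\geq1$ there is $n_q$ with the following property. For all $n\geq n_q$ and all $t$ there is $k$ such that every $t$-short $(q,k)$-rich matroid $\M$ satisfies $\ell_{\M}(n)\geq\Lambda_q(n)$.
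\end{proposition}

\begin{proof}
Let $q=1$. For large $k$, Lemma~\ref{lem:star} gives a vertex of degree at least $n$ in a fundamental graph. So $\M$ or $\M^*$ has the minors $\U_{1,s}$ for $2\leq s\leq n$. Their classes have different degrees, and they are nonzero because $\langle u_s,\U_{1,s}\rangle\neq0$.

Now assume the statement for $q$. Let $n$ be large, and choose $j$ and $m\geq n_q$ as in \eqref{eq:parameters}. Let $\M$ be $t$-short and $(q+1,k)$-rich, with $k$ large. By Lemma~\ref{lem:star}, some fundamental graph has a vertex $e$ and pairwise anticomplete connected sets $E_1,\ldots,E_{j+n}$ avoiding $e$. Each of them contains a neighbour of $e$ and a $(q,k)$-rich subgraph. After dualizing if necessary, $e$ is a row.

The matroids $\M_i=\M[E_i\cup\{e\}]$ are connected, and $\ell_{\M_i/e}(m)\geq\Lambda_q(m)$ by induction. Contracting $e$ in $\M[\{e\}\cup\bigcup_iE_i]$ gives the direct sum of the $\M_i/e$. Hence this minor of $\M$ is the parallel connection of the $\M_i$ at $e$ \cite[Section~7.1]{Oxley}.

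For each $i\leq j$, choose a connected minor $\sP^{(i)}$ of $\M_i$ that contains $e$ and has between $2$ and $m+2$ elements. Let $\sP$ be the parallel connection of these $j$ matroids. By Lemma~\ref{lem:psi}(i) and (ii), together with Lemmas~\ref{lem:petal} and~\ref{lem:monomials}, the elements $\psi(\sP)$ obtained in this way span a space of dimension at least $(\Lambda_q(m)/(3j))^j$.

On the other hand, such a $\sP$ has $n_0+1$ elements, where $n_0\leq j(m+1)$. Each $\M_i$ with $i>j$ has a minor consisting of $e$ and one parallel element. So for $s\leq2n_0+1$ the matroid $\sP_s$ is a minor of $\M$, and it has at most $3n_0+1\leq n$ elements. By Lemma~\ref{lem:psi}(iii), all the $\psi(\sP)$ lie in the sum of the images under $\Theta_1,\ldots,\Theta_n$ of a space of dimension $\ell_{\M}(n)$. Therefore $n\,\ell_{\M}(n)\geq(\Lambda_q(m)/(3j))^j$, and \eqref{eq:parameters} gives $\ell_{\M}(n)\geq\Lambda_{q+1}(n)$.
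\end{proof}

\section{Proofs of the main results}

\noindent We first exhibit a class of each level.

\begin{lemma}\label{lem:examples}
For $q\geq1$, let $\mathcal{T}_q$ consist of the minors of all matroids that have as a fundamental graph a forest of rooted trees of height at most $q-1$. Then $\mathcal{T}_q$ has level $q$.
\end{lemma}

\begin{proof}
The class is graphic, so it omits the Schubert matroid $\U_{2,4}$. A complete $k$-ary tree of height $q-1$ is $(q-1,k)$-rich, so the level is at least $q$. It remains to show that no member is $(q,2)$-rich.

If $\N_1\oplus\N_2$ is a minor of $\M$ and $e\in E(\M)$, then $\M\smallsetminus e$ has $\N_1$ or $\N_2$ as a minor. This is clear unless $e$ is contracted, say $\N_1\oplus\N_2=\M'/e$ for a minor $\M'$ of $\M$. In that case $\M'|E(\N_1)=\N_1$ if $E(\N_1)$ does not span $e$ in $\M'$, and $\M'/E(\N_1)\smallsetminus e=\N_2$ if it does. By duality, the same statement holds for $\M/e$.

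We now use induction on $q$. The class $\mathcal{T}_1$ consists of direct sums of loops and coloops, none of which is $(1,2)$-rich. A $(q+1,2)$-rich member of $\mathcal{T}_{q+1}$ is a minor of the matroid of a single tree. Removing the root of this tree gives a member of $\mathcal{T}_q$. By the previous paragraph it has a $(q,2)$-rich minor, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds are Proposition~\ref{prop:upper}. Part (d) follows from Proposition~\ref{prop:infinite} and Section~\ref{sec:schubert}, because the part of $\bH$ of degree at most $n$ has dimension $2^{n+1}-1$.

Let $2\leq q<\infty$. The members of $\cC$ are $t$-short for some $t$. For every $k$, the class contains a direct sum of $k$ matroids that are $(q-1,k)$-rich. Given a large $n$, take $j$ and $m$ as in \eqref{eq:parameters}, with $q-1$ in place of $q$. By Proposition~\ref{prop:lower}, the class $\cC$ contains a direct sum $\M_1\oplus\cdots\oplus\M_j$ with $\ell_{\M_i}(m)\geq\Lambda_{q-1}(m)$ for all $i$. Replace each summand by its minors with at most $m$ elements. Lemma~\ref{lem:monomials} gives
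\[ g_{\cC}(n)\geq\bigl(\Lambda_{q-1}(m)/j\bigr)^j\geq\Lambda_q(n), \]
which is the lower bound in (b) and (c).

Finite classes have level $0$, and the class of all matroids has level $\infty$. Lemma~\ref{lem:examples} provides the other levels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We first show that (iv) holds exactly when the level is at most $1$. The matroids $\U_{1,k+1}$ and $\U_{k,k+1}$ are $(1,k)$-rich, so a class of level at most $1$ satisfies (iv).

Conversely, assume (iv). For some $s$, the class $\cC$ contains neither the direct sum of $s$ copies of $\U_{1,s}$ nor that of $s$ copies of $\U_{s-1,s}$. These are minors of fans, so $\cC$ omits a fan. By Lemma~\ref{lem:star}, for large $k$ every $(1,k)$-rich member of $\cC$ has $\U_{1,s}$ or $\U_{s-1,s}$ as a minor. If also $k\geq2s$, then no direct sum of $k$ such matroids lies in $\cC$. So the level is at most $1$.

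Now (iv) implies (iii) by Proposition~\ref{prop:chain}. Next, (iii) implies (ii), because $T^h$ has at most $(n+1)^{2h}$ coefficients on matroids with $n$ elements. It is clear that (ii) implies (i). Finally, (i) forces the level to be at most $1$ by Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
By Theorem~\ref{thm:main} and Proposition~\ref{prop:infinite}, the growth is subexponential exactly when $\N$ is both Schubert and a minor of a fan. Minors of fans are graphic. Conversely, apart from loops and coloops, a graphic Schubert matroid comes from a cycle with one edge replaced by parallel copies \cite[Section~4.3]{FS}. So it is a minor of a fan.

By Theorem~\ref{thm:poly}, the growth is polynomial exactly when $\N$ is Schubert, a minor of a direct sum of circuits, and a minor of a direct sum of cocircuits. The last two conditions say that every component is a loop, a coloop, or $\U_{1,2}$. Such a matroid is Schubert exactly when at most one component is $\U_{1,2}$.
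\end{proof}

\section{Final remarks and open problems}

\subsection{A Tits alternative}

Let $\bL(\cC)$ be the image of $\bL$ in $\bA/I(\cC)$. In Proposition~\ref{prop:nilpotent}, the image of $K$ is a nilpotent ideal of $\bL(\cC)$, and the quotient by it is a quotient of $\bL(\cD)$. By induction, $\bL(\cC)$ is solvable when the level is finite. Thus, for every minor-closed class, $\bL(\cC)$ is either solvable or free on $x$ and $y$.

\subsection{Exact exponents}

Theorem~\ref{thm:main} does not determine the exponent within a level, and this exponent does depend on the class. For example, the direct sums of matroids of rank at most $r$ form a class of level $2$ for each $r\geq1$. Their $\cG$-invariants span the polynomial ring on the Lyndon words with at most $r$ letters $x$. There are $\Theta(n^r)$ such words of length at most $n$, so $\log g_{\cC}(n)=\Theta(n^{r/(r+1)})$. Hence the lower bound in (b) is sharp, and $\varepsilon$ cannot be chosen independently of $\cC$.

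\begin{question}
Is $g_{\cC}(n)=\Theta(n^d)$ for an integer $d$ whenever $\cC$ has level $1$? Is $\log g_{\cC}(n)=\Theta(n^{d/(d+1)})$ for an integer $d$ whenever $\cC$ has level $2$?
\end{question}

\subsection{The length of the chains}

Our proof of Theorem~\ref{thm:poly} uses Ramsey's theorem and compactness, so it gives no useful bound on $h$. For elementary split matroids, $h=1$ suffices \cite[Theorem~B]{FS}.

\begin{problem}
Estimate the least $h$ for which $T^h$ is universal within $\cC$, in terms of the sizes of the three matroids omitted in Theorem~\ref{thm:poly}(iv).
\end{problem}

\end{document}
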